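\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}

\title[Khavinson conjecture]{A short proof of the Khavinson conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Melentijevi\'c's sharp inequality
$$|\nabla u(x)|\leq \frac{1}{\rho^2}
\bigg(\frac{(1+\frac13\rho^2)^{\frac32}}{1-\rho^2}-1\bigg)
\sup_{|y|<1}|u(y)|,\qquad \rho=|x|,$$
for bounded harmonic functions in the unit ball of $\R^3$, which was
conjectured by Khavinson. A planar change of variables writes the best
constant for the derivative in a direction $l$ as the integral of a
nondecreasing function of $|\langle x,l\rangle|$, so the radial direction
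is extremal. The argument uses no series and no special functions. It is
the same in every dimension $n\geq3$, and so it also proves Liu's theorem
on the generalized conjecture.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Sharp gradient estimates for harmonic functions}
A bounded harmonic function $u$ in the unit disk satisfies the classical
sharp estimate
$$|\nabla u(z)|\leq\frac4\pi\,\frac1{1-|z|^2}\sup_{|w|<1}|u(w)|;$$
see, for example, \cite{Colonna}. Conformal invariance reduces it to the
case $z=0$, and shows that the derivatives in all directions have the same
best bound. In higher dimensions, composition with a M\"obius map no longer
preserves harmonicity, and the best bound depends on the direction.

\subsection{The Khavinson problem}
Let $n\geq3$, let $\B^n$ be the open unit ball of $\R^n$, and let $\sigma$
be the normalized area measure on $\Sp^{n-1}=\partial\B^n$. As usual in
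this problem, functions are real-valued. For $x\in\B^n$ and
$l\in\Sp^{n-1}$, let $C(x,l)$ and $C(x)$ be the least numbers such that
$$|\langle\nabla u(x),l\rangle|\leq C(x,l)\sup_{|y|<1}|u(y)|,
\qquad
|\nabla u(x)|\leq C(x)\sup_{|y|<1}|u(y)|$$
for all bounded harmonic $u$ in $\B^n$. Thus $C(x)=\sup_{|l|=1}C(x,l)$.
Throughout, $\rho=|x|$, and $n_x=x/\rho$ when $x\neq0$.

Khavinson \cite{Khavinson} found the sharp bound for the radial derivative
when $n=3$, and expected it to bound the whole gradient. Kresin and Maz'ya
stated the problem for all $n$.

\begin{conjecture}[\cite{KresinMazya1}]\label{conj}
$C(x)=C(x,n_x)$ for every $x\in\B^n\setminus\{0\}$.
\end{conjecture}

\subsection{Earlier solutions of the Khavinson problem}
Kresin and Maz'ya \cite{KresinMazya2} settled the analogous question in a
half-space. Markovi\'c \cite{Markovic} proved Conjecture~\ref{conj} for $x$
close to the boundary, and Kalaj \cite{Kalaj} proved it for $n=4$.

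The original case $n=3$ is due to Melentijevi\'c \cite{Melentijevic}. He
wrote $C(x,l)$ as an integral over a disk, and then as an integral of a
hypergeometric function. From this he built a majorant, which he maximized
by determining the signs of its Taylor coefficients. Liu \cite{Liu} proved
the conjecture for all $n\geq3$, by showing that $C(x,l)$ is a convex
function of $\langle n_x,l\rangle$. He expanded the disk integral in
Gegenbauer polynomials using the addition theorem, differentiated the
series twice, and summed the result using Gegenbauer's product formula.

We start where these proofs do. Lemma~\ref{lem:sphere} below is
Markovi\'c's, and the passage from the sphere to the disk is as in
\cite{Melentijevic}; both steps are short, and we include their proofs. The
new step is the choice of coordinates in the disk made in
Lemma~\ref{lem:circles}, which replaces all the rest of those arguments.
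These coordinates were suggested by a perfect square that appears at the
end of Liu's computation.

\subsection{Results and organisation of the paper}
Section~2 expresses $C(x,l)$ as an integral over the sphere. In Section~3
we prove an integral identity and deduce the following representation.

\begin{theorem}\label{thm:rep}
Let $n\geq3$, $x\in\B^n$, $l\in\Sp^{n-1}$, and put
$R(s)=\sqrt{(1-s)(1-\rho^2s)}$. Then
\begin{multline}\label{eq:rep}
C(x,l)=\frac{n(n-2)}{4\pi(1-\rho^2)}\\
\times\int_0^1\!\int_0^{2\pi}
\max\Big\{\big|s-\tfrac{n-2}{n}\big|\,|\langle x,l\rangle|,\;
R(s)\,|\cos\theta|\Big\}\,s^{\frac n2-2}\,d\theta\,ds.
\end{multline}
In particular, Conjecture~\ref{conj} holds for every $n\geq3$.
\end{theorem}

In Section~4 we evaluate the radial constant for $n=3$, and obtain the main
theorem of \cite{Melentijevic}.

\begin{theorem}\label{thm:main}
Every bounded harmonic function $u$ in $\B^3$ satisfies
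\begin{equation}\label{eq:main}
|\nabla u(x)|\leq \frac{1}{\rho^2}
\bigg(\frac{(1+\frac13\rho^2)^{\frac32}}{1-\rho^2}-1\bigg)
\sup_{|y|<1}|u(y)|,\qquad \rho=|x|<1,
\end{equation}
where at $\rho=0$ the coefficient is read as its limit $\frac32$. For each
$x$, equality holds for some $u\not\equiv0$.
\end{theorem}

\section{The sharp constant as an integral over the sphere}

Let $P(x,\zeta)=(1-|x|^2)/|x-\zeta|^n$ be the Poisson kernel. We use one
standard fact about harmonic functions: the map
$f\mapsto\int P(\cdot,\zeta)f(\zeta)\,d\sigma(\zeta)$ is an isometry of
$L^\infty(\sigma)$ onto the space of bounded harmonic functions in $\B^n$
with the supremum norm \cite[Chapter~6]{ABR}. Differentiation under the
integral sign then gives
\begin{equation}\label{eq:dual}
C(x,l)=\int_{\Sp^{n-1}}|\langle\nabla_xP(x,\zeta),l\rangle|\,d\sigma(\zeta),
\end{equation}
and this constant is attained by the Poisson integral of
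$\operatorname{sgn}\langle\nabla_xP(x,\cdot),l\rangle$.

\begin{lemma}[Markovi\'c \cite{Markovic}]\label{lem:sphere}
For $x\in\B^n$ and $l\in\Sp^{n-1}$,
\begin{equation}\label{eq:sphere}
C(x,l)=\frac{n}{1-\rho^2}\int_{\Sp^{n-1}}
\big|\big\langle\eta-\tfrac{n-2}{n}x,\,l\big\rangle\big|\,
\frac{d\sigma(\eta)}{|\eta-x|^{n-2}}.
\end{equation}
\end{lemma}

\begin{proof}
For $\zeta\in\Sp^{n-1}$, let $\eta$ be the other end of the chord from
$\zeta$ through $x$. The intersecting chords theorem says that
$|\zeta-x|\,|\eta-x|=1-\rho^2$, so
$$\eta-x=(1-\rho^2)\frac{x-\zeta}{|x-\zeta|^2}.$$
Hence the involution $\zeta\mapsto\eta$ of $\Sp^{n-1}$ is the restriction
of an inversion centered at $x$, followed by the reflection in the point
$x$. It is conformal, with linear scale factor
$(1-\rho^2)/|\zeta-x|^2=|\eta-x|/|\zeta-x|$. Therefore
$$\frac{d\sigma(\zeta)}{|\zeta-x|^{n}}
=\frac{d\sigma(\eta)}{|\zeta-x|\,|\eta-x|^{n-1}}
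=\frac{d\sigma(\eta)}{(1-\rho^2)\,|\eta-x|^{n-2}}.$$
Also,
$$|\zeta-x|^n\,\nabla_xP(x,\zeta)
=-2x-n(1-\rho^2)\frac{x-\zeta}{|x-\zeta|^2}=(n-2)x-n\eta.$$
Substituting these two relations in \eqref{eq:dual} gives
\eqref{eq:sphere}.
\end{proof}

\section{An integral identity and the representation formula}

Identify $\R^2$ with the span of the first two basis vectors $e_1,e_2$ of
$\R^n$, and put $v_\theta=(\cos\theta,\sin\theta)$. The next lemma says
that, for $x$ in this plane, the measure in \eqref{eq:sphere} projects to a
mixture of \emph{uniform} measures on circles.

\begin{lemma}\label{lem:circles}
Let $x\in\B^2$, and let $f$ be continuous on $\overline{\B^2}$. Then
\begin{equation}\label{eq:circles}
\int_{\Sp^{n-1}}\frac{f(\eta_1,\eta_2)}{|\eta-x|^{n-2}}\,d\sigma(\eta)
=\frac{n-2}{4\pi}\int_0^1\!\int_0^{2\pi}
f\big(sx+R(s)v_\theta\big)\,s^{\frac n2-2}\,d\theta\,ds.
\end{equation}
\end{lemma}

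\begin{proof}
Write $z=(\eta_1,\eta_2)$. The part of $\Sp^{n-1}$ lying over $z\in\B^2$ is
an $(n-3)$-sphere of radius $h(z)=\sqrt{1-|z|^2}$ (two points if $n=3$).
So the image of $\sigma$ in $\B^2$ has density proportional to
$h^{n-3}\sqrt{1+|\nabla h|^2}=h^{n-4}$ with respect to the area $dA$.
Since its total mass is $1$, this image is
$\frac{n-2}{2\pi}(1-|z|^2)^{\frac n2-2}\,dA(z)$. Moreover, $|\eta-x|^2$
equals
$$q(z):=1+\rho^2-2\langle x,z\rangle=(1-|z|^2)+|z-x|^2.$$
Thus the left side of \eqref{eq:circles} is
\begin{equation}\label{eq:disk}
\frac{n-2}{2\pi}\int_{\B^2}f(z)
\bigg(\frac{1-|z|^2}{q(z)}\bigg)^{\frac n2-2}\frac{dA(z)}{q(z)}.
\end{equation}

We take the ratio in parentheses as a new variable. Expanding both sides
shows that, for $z\in\R^2$ and $0<s<1$,
$$|z-sx|^2-R(s)^2=s\,|z-x|^2-(1-s)(1-|z|^2).$$
The right side can vanish only if $z\in\B^2\setminus\{x\}$. For each such
$z$ it vanishes for exactly one $s\in(0,1)$, namely $s=(1-|z|^2)/q(z)$.
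Consequently,
$$(s,\theta)\mapsto z=sx+R(s)v_\theta$$
is a smooth bijection of $(0,1)\times(\R/2\pi\mathbb{Z})$ onto
$\B^2\setminus\{x\}$, and the ratio in \eqref{eq:disk} equals $s$. Since
$RR'=\rho^2s-\frac12(1+\rho^2)$, the Jacobian is
\begin{align*}
\det\big(x+R'v_\theta,\;R\,\partial_\theta v_\theta\big)
&=\langle x,Rv_\theta\rangle+RR'\\
&=\langle x,z-sx\rangle+\rho^2s-\tfrac12(1+\rho^2)=-\tfrac12\,q(z).
\end{align*}
Hence $dA(z)/q(z)=\frac12\,d\theta\,ds$, and \eqref{eq:disk} becomes the
right side of \eqref{eq:circles}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rep}]
Choose orthonormal coordinates in which $l=e_1$ and $x$ lies in the span of
$e_1,e_2$. Lemma~\ref{lem:sphere}, and Lemma~\ref{lem:circles} with
$f(z)=|z_1-\frac{n-2}{n}x_1|$, give
$$C(x,l)=\frac{n(n-2)}{4\pi(1-\rho^2)}\int_0^1\!\int_0^{2\pi}
\Big|\big(s-\tfrac{n-2}{n}\big)\langle x,l\rangle+R(s)\cos\theta\Big|\,
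s^{\frac n2-2}\,d\theta\,ds.$$
Average the values of the integrand at $\theta$ and $\theta+\pi$. Since
$\frac12(|a+b|+|a-b|)=\max\{|a|,|b|\}$ for real $a,b$, the result is
\eqref{eq:rep}.

The integrand in \eqref{eq:rep} depends on $l$ only through
$|\langle x,l\rangle|$, and is a nondecreasing function of this quantity.
For $x\neq0$ we have $|\langle x,l\rangle|\leq\rho=\langle x,n_x\rangle$.
Therefore $C(x,l)\leq C(x,n_x)$ for all $l$, which is
Conjecture~\ref{conj}.
\end{proof}

\begin{remark}
The integrand in \eqref{eq:rep} is also convex in $\langle x,l\rangle$,
which recovers the convexity theorem of \cite{Liu}.
\end{remark}

\section{Proof of Theorem 2}

Let $n=3$ and $0<\rho<1$. By Archimedes' theorem on spherical zones,
$t=\langle\eta,n_x\rangle$ is uniformly distributed on $[-1,1]$ under
$\sigma$. So Theorem~\ref{thm:rep} and \eqref{eq:sphere} give
$$C(x)=C(x,n_x)=\frac{1}{2(1-\rho^2)}
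\int_{-1}^1\frac{|\rho-3t|}{\sqrt{1+\rho^2-2\rho t}}\,dt.$$
The function $g(t)=(1+\rho t)\sqrt{1+\rho^2-2\rho t}$ satisfies
$$g'(t)=\frac{\rho^2(\rho-3t)}{\sqrt{1+\rho^2-2\rho t}},\qquad
g(\pm1)=1-\rho^2,\qquad
g\big(\tfrac\rho3\big)=\big(1+\tfrac13\rho^2\big)^{\frac32}.$$
Splitting the integral at $t=\rho/3$, we obtain
$$C(x)=\frac{2g(\frac\rho3)-g(-1)-g(1)}{2\rho^2(1-\rho^2)}
=\frac1{\rho^2}
\bigg(\frac{(1+\frac13\rho^2)^{\frac32}}{1-\rho^2}-1\bigg).$$
For $x=0$, formula \eqref{eq:sphere} gives
$C(0,l)=\frac32\int_{-1}^1|t|\,dt=\frac32$ for every $l$. This proves
\eqref{eq:main}. Equality holds for the Poisson integral of
$\operatorname{sgn}\langle\nabla_xP(x,\cdot),l\rangle$, where $l=n_x$ if
$x\neq0$, and $l$ is any unit vector if $x=0$. \qed

\end{document}
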